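# Dan's depth reduction from a cyclic sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dan showed that, modulo products, a generic iterated integral of weight $n\ge3$ is an explicit linear combination of multiple polylogarithms in at most $n-2$ variables. We give a short proof directly from the definition of his space $\mathcal H_n(E)$, for every field $E$. We show that a certain cyclic sum of $n$ iterated integrals is constant, and we evaluate it at two points.

## 1. Introduction

Let $E$ be a field. The symbol $[a_0\mid a_1\dots a_n\mid a_{n+1}]$, with entries in $E$, stands for the iterated integral
$$\int_{a_0}^{a_{n+1}}\frac{dt}{t-a_1}\circ\dots\circ\frac{dt}{t-a_n}$$
modulo products. We call $n$ its *weight*, $a_0$ and $a_{n+1}$ its *limits*, and $a_1,\dots,a_n$ its *letters*. It *converges* if $a_0\ne a_1$ and $a_n\ne a_{n+1}$. The convergent symbols span a $\mathbb Q$-vector space $\mathcal H_n(E)$, whose definition is recalled in §2.

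The *depth* of a symbol is the number of its letters different from $a_0$. After an affine change of variable, a convergent symbol of depth $d$ with distinct limits becomes
$$[0\mid z_1\,0\dots0\ \cdots\ z_d\,0\dots0\mid 1],$$
which is a multiple polylogarithm in $d$ variables. We prove Dan's theorem [D, Théorème 1] in the following form.

**Theorem.** *Let $n\ge3$, let $E$ be any field, and let $a_0,\dots,a_{n+1}\in E$ be distinct. In $\mathcal H_n(E)$, the symbol $[a_0\mid a_1\dots a_n\mid a_{n+1}]$ is a sum, with coefficients $\pm1$, of $6n-4$ multiple polylogarithms of weight $n$ in at most $n-2$ variables. The sum is given explicitly by (5)–(8) below.*

### Previous proofs

Dan [D] uses Möbius transformations to exchange a letter with the point at infinity, up to exponentially many terms of depth at most $n-2$. Three such exchanges transpose two letters. He then counts signs in a shuffle product and divides by $\lfloor n/2\rfloor$. Several steps are only asserted in [D], and Charlton [C] supplied the missing proofs. Dan also reports that Brown had proved the existence of a reduction.

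Malkin [M, Corollary 2] found a reduction formula for correlators with only $2n$ terms, all with coefficients $\pm1$. He presents it as a simple proof of a result of Goncharov and Rudenko, cited there as [GR, Proposition 2.8]. The deduction is immediate, but it rests on the second shuffle relations for correlators. These are the main theorem of [M], and their proof combines a coideal theorem for quasi-shuffles with Hodge theory.

Rudenko [R] proved the sharp depth bound $\lfloor n/2\rfloor$, using his theory of quadrangular polylogarithms. We do not reprove that stronger bound.

### What is new

The contribution of this paper is the proof. The final formula is a variant of Malkin's, and the substitution made in §4 corresponds to his (see §5). There are two simplifications.

1. The one relation that is needed can be written as a cyclic sum of iterated integrals. Its cobracket consists of smaller cyclic sums, so the relation has a direct inductive proof (Lemma 3). This replaces the second shuffle theorem.
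2. It suffices to know that the cyclic sum is constant. We never compute its value, so we need no limits and no divergent symbols.

The proof uses no correlators, Hodge theory, quasi-shuffles, Möbius transformations or sign counts. It assumes only the definition of $\mathcal H_n(E)$. Even the two standard rules for changing the path are proved below.

## 2. The space $\mathcal H_n(E)$

We recall the definition from [D, §1]. Let $\mathcal B_n(E)$ be the $\mathbb Q$-vector space spanned by the convergent symbols of weight $n$, modulo simultaneous affine changes of the entries and modulo shuffle products. Write $x^k$ for the letter $x$ repeated $k$ times. The only shuffle relation we use is
$$[a\mid x^n\mid b]=\tfrac1{n!}[a\mid x\mid b]^n=0\qquad(n\ge2).$$

In weight one, $\mathcal H_1(E)=E^\times\otimes\mathbb Q$. We write it additively, so that $[a\mid x\mid b]=\log\frac{b-x}{a-x}$.

For $n\ge2$, Goncharov's coproduct [G, Theorem 1.2] gives a cobracket
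$$\delta:\mathcal B_n(E)\to\textstyle\bigwedge^2\big(\bigoplus_{k<n}\mathcal H_k(E)\big).$$
We apply it only to symbols with pairwise distinct entries. For these,
$$\delta[a_0\mid a_1\dots a_n\mid a_{n+1}]=\sum\,[a_0\mid a_1\dots a_i\,a_{j+1}\dots a_n\mid a_{n+1}]\wedge[a_i\mid a_{i+1}\dots a_j\mid a_{j+1}].\tag{1}$$
The sum is over all nonempty *runs* $a_{i+1}\dots a_j$ of consecutive letters, other than the whole word.

The space $\mathcal H_n(E)$ is the quotient of $\mathcal B_n(E)$ by the elements $\alpha(1)-\alpha(0)$, where $\alpha\in\mathcal B_n(E(t))$ satisfies $\delta\alpha=0$ and both values are defined.

As in the work of Zagier [Z] and Goncharov, identities in such a space are proved by induction on the weight, for all fields at once. We use this method in the following form. Call $x\in E(t)^r$ *generic* if its coordinates are linearly independent over $E$.

**Lemma 1.** *Let $F(x)$ be a linear combination of symbols of weight $n\ge2$. Suppose that the entries of each symbol are distinct $E$-linear forms in $x=(x_1,\dots,x_r)$. If $\delta F(x)$ is the same for all generic $x$, then $F$ is constant. That is, $F$ takes the same value in $\mathcal H_n(E)$ at all points of $E^r$ where its symbols converge.*

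*Proof.* Let $y,z\in E^r$ be two such points, and put $e=(t^i(1-t))_{1\le i\le r}$. Set
$$\alpha=F\big(y+t(z-y)+e\big)-F(y+e).$$
Both arguments are generic, since their coordinates have degrees $2,3,\dots,r+1$. Hence $\delta\alpha=0$. Finally, $\alpha(1)-\alpha(0)=F(z)-F(y)$. ∎

The next lemma gives the familiar rules for composing and reversing paths. Write $\tilde w$ for the word $w$ read backwards.

**Lemma 2.** *Let $w$ be a word of length $n\ge 1$. Whenever the symbols involved converge,*
$$[a\mid w\mid b]=[c\mid w\mid b]-[c\mid w\mid a],\tag{P}$$
$$[a\mid w\mid b]=(-1)^n[b\mid\tilde w\mid a].\tag{R}$$

*Proof.* Both rules are clear for $n=1$. Let $n\ge2$, and let $w$ have distinct nonzero letters in $E(t)$. We claim that there is a function $g$, depending only on $w$, such that
$$\delta[a\mid w\mid b]=g(b)-g(a)\tag{2}$$
whenever the entries are distinct.

For a shorter word $v$ in these letters, put $v(z)=[0\mid v\mid z]$. By induction, $[y\mid v\mid z]=v(z)-v(y)$. In (1), a run touching neither end of $w$ contributes a term $(v(b)-v(a))\wedge\gamma$, with $\gamma$ independent of $a$ and $b$. This has the required form.

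The other runs come in pairs $u,v$ with $w=uv$. Let $y$ be the last letter of $u$, and $z$ the first letter of $v$. The pair contributes
$$(v(b)-v(a))\wedge(u(z)-u(a))+(u(b)-u(a))\wedge(v(b)-v(y)).$$
This equals $h(b)-h(a)$, where $h(s)=v(s)\wedge u(z)+u(s)\wedge(v(s)-v(y))$. So (2) holds.

By (2), the two sides of (P) have the same cobracket for generic entries. The same is true for (R), by applying the inductive hypothesis to both factors in (1). By Lemma 1, in each rule the difference of the two sides is constant. The constant is zero, because every term vanishes when all the letters are equal. ∎

## 3. Cyclic sums are constant

Fix $\lambda\in E\setminus\{0,1\}$. Extend each $x=(x_1,\dots,x_n)$ to a sequence indexed by $\mathbb Z$, by the rule
$$x_{i+n}=\lambda x_i.$$
A *block* is a subset $B=\{i+1,\dots,i+m\}$ of $\mathbb Z/n$ with $0<m<n$. Put
$$\langle B\rangle=[x_i\mid x_{i+1}\dots x_{i+m}\mid x_{i+m+1}],$$
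and define
$$S(x)=\sum_{i\bmod n}[x_{i+n}\mid x_i\dots x_{i+n-1}\mid 0],\qquad T_k(x)=\sum_{|B|=k}\langle B\rangle\quad(0<k<n).$$
These expressions are well defined, because multiplying all entries by $\lambda$ does not change a symbol. The theorem needs only $S$. The sums $T_k$ appear in its cobracket.

**Lemma 3.** *For fixed $n$ and $\lambda$, each of the sums $S$ and $T_k$ is constant on the set of $x\in E^n$ where its symbols converge.*

*Proof.* We use induction on the weight, which is $n$ for $S$ and $k$ for $T_k$. In weight one,
$$S(x_1)=[\lambda x_1\mid x_1\mid0]=-\log(1-\lambda),\qquad T_1(x)=\sum_{i\bmod n}\log\frac{x_{i+2}-x_{i+1}}{x_i-x_{i+1}}=\log\lambda .$$

In higher weight, let $x\in E(t)^n$ be generic. Let $x\setminus B$ be the sequence obtained by deleting every $x_i$ with $i\bmod n\in B$. It is a sequence of the same kind, with the same $\lambda$ and with $n-|B|$ in place of $n$. We claim that
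$$\delta S(x)=\sum_B S(x\setminus B)\wedge\langle B\rangle,\tag{3}$$
$$\delta T_k(x)=\sum_{|B|<k}T_{k-|B|}(x\setminus B)\wedge\langle B\rangle.\tag{4}$$
All the symbols here have distinct entries, so they converge.

These formulas imply the lemma. By the inductive hypothesis over $E(t)$, the left factor in either formula is an element $c_m$ that depends only on $m=|B|$. So the right side is $\sum_m c_m\wedge T_m(x)$. By the inductive hypothesis again, this does not depend on $x$, and Lemma 1 applies.

*Proof of (3).* Put $L_{i,j}=[0\mid x_i\dots x_{j-1}\mid x_j]$. By (P) and (2), exchanging the limits of a term of $S$ changes its sign and the sign of its cobracket. So we may compute with $S=-\sum_{i\bmod n}L_{i,i+n}$.

The runs of $L_{i,i+n}$ that contain its first letter contribute
$$\sum_{i<j<i+n}L_{j,i+n}\wedge L_{i,j}$$
to its cobracket. After summing over $i$, the terms indexed by $(i,j)$ and $(j,i+n)$ cancel, because $L_{i+n,j+n}=L_{i,j}$.

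The other runs of $L_{i,i+n}$ are the blocks $B$ with $i\notin B$. Fix $B$, delete it from $L_{i,i+n}$, and sum over $i\notin B$. The result is $-S(x\setminus B)$. This proves (3).

*Proof of (4).* View $\mathbb Z/n$ as the vertices of a polygon. The entries of $\langle B\rangle$ run along $|B|+1$ consecutive sides, and deleting $B$ replaces these sides by one new side.

Fix $B$ with $|B|<k$. Since $k<n$, each term of $T_{k-|B|}(x\setminus B)$ uses the new side at most once. So these terms are of two kinds.

- A term that uses the new side comes from a unique $\langle A\rangle$, with $A\supset B$ and $|A|=k$, by deleting $B$. These terms are exactly the left factors paired with $\langle B\rangle$ in $\delta T_k(x)$.
- The other terms are the symbols $\langle C\rangle$ with $|C|=k-|B|$ that share no side with $\langle B\rangle$.

Hence the right side of (4) minus the left side is $\sum\langle C\rangle\wedge\langle B\rangle$, taken over the ordered pairs with $|B|+|C|=k$ that share no side. This condition is symmetric in $B$ and $C$, so the sum is zero. ∎

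## 4. Proof of the theorem

By (P),
$$[a_0\mid a_1\dots a_n\mid a_{n+1}]=[a_n\mid a_1\dots a_n\mid a_{n+1}]-[a_n\mid a_1\dots a_n\mid a_0].\tag{5}$$
It remains to reduce $[a_n\mid a_1\dots a_n\mid p]$ for $p\in\{a_0,a_{n+1}\}$.

Let $z\mapsto z'$ be the homothety with centre $p$ that sends $a_1$ to $a_n$:
$$z'=p+\lambda(z-p),\qquad\lambda=\frac{a_n-p}{a_1-p}\notin\{0,1\}.$$
After translation by $p$, Lemma 3 says that
$$\sum_{j=1}^n[x_j'\mid x_j\dots x_n\,x_1'\dots x_{j-1}'\mid p]$$
takes the same value for all $x_1,\dots,x_n\in E\setminus\{p\}$. Indeed, all its symbols converge at every such point.

Compare $x=(a_1,\dots,a_n)$ with $x=(a_1,\dots,a_1)$. The term $j=1$ is $[a_n\mid a_1\dots a_n\mid p]$ at the first point and is zero at the second. Writing $w_j=a_j\dots a_n\,a_1'\dots a_{j-1}'$, we obtain
$$\boxed{\,[a_n\mid a_1\dots a_n\mid p]=\sum_{k=1}^{n-1}[a_n\mid a_1^{\,k}a_n^{\,n-k}\mid p]-\sum_{j=2}^n[a_j'\mid w_j\mid p].\,}\tag{6}$$

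Since $a_1'=a_n$ and $n\ge3$, every word on the right has a repeated letter. Making that letter the lower limit gives depth at most $n-2$. There are three cases.

- The terms with $k\le n-2$ already have depth $k$.
- For $2\le j\le n-1$, rule (P) gives
$$[a_j'\mid w_j\mid p]=[a_n\mid w_j\mid p]-[a_n\mid w_j\mid a_j'].\tag{7}$$
These symbols converge, because $w_j$ begins with $a_j\ne a_n$ and ends with $a_{j-1}'\notin\{p,a_j'\}$.
- The terms $k=n-1$ and $j=n$ have the form $[b\mid w\mid p]$, where $w$ begins with a doubled letter $q$. Here $(q,b)=(a_1,a_n)$ and $(q,b)=(a_n,a_n')$ respectively. Rules (R) and (P) give
$$[b\mid w\mid p]=(-1)^n\big([q\mid\tilde w\mid b]-[q\mid\tilde w\mid p]\big).\tag{8}$$
These symbols converge. The word $\tilde w$ ends with $q\notin\{b,p\}$, and it begins with $a_n\ne a_1=q$ or with $a_{n-1}'\ne a_1'=q$ respectively.

All the resulting symbols have distinct limits and depth at most $n-2$. For each $p$ there are $(n-2)+2(n-2)+4=3n-2$ of them. Substituting into (5) gives $6n-4$ terms, with coefficients $\pm1$. ∎

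## 5. Remarks

Nothing in this section is used in the proof.

**Weight four.** Write $a,b,c,d$ for $a_1,\dots,a_4$. Formulas (6)–(8) give
$$\begin{aligned}[d\mid abcd\mid p]={}&[d\mid addd\mid p]+[d\mid aadd\mid p]+[a\mid daaa\mid d]-[a\mid daaa\mid p]\\
&+[d\mid bcdd\mid b']-[d\mid bcdd\mid p]+[d\mid cddb'\mid c']-[d\mid cddb'\mid p]\\
&-[d\mid c'b'dd\mid d']+[d\mid c'b'dd\mid p].\end{aligned}$$

**The cyclic sum as a determinant.** For complex functions, the constancy of $S$ follows from the multiplicativity of the determinant. Put $y_i=x_{i+1}/x_i$, so that $y_1\cdots y_n=\lambda$, and assume $|y_i|<1$. The integral $L_{i,i+k}$ equals $(-1)^k\operatorname{Li}_{1,\dots,1}(y_i,\dots,y_{i+k-1})$, where
$$\operatorname{Li}_{1,\dots,1}(y_1,\dots,y_k)=\sum_{0<m_1<\dots<m_k}\frac{y_1^{m_1}\cdots y_k^{m_k}}{m_1\cdots m_k}.$$

Let $N_m$ be the $n\times n$ matrix with entry $y_i^m/m$ in position $(i,i+1)$, with indices modulo $n$, and with zeros elsewhere. Put $M=(1+\varepsilon N_1)(1+\varepsilon N_2)\cdots$. The coefficient of $\varepsilon^k$ in $M$ has the entry $\operatorname{Li}_{1,\dots,1}(y_i,\dots,y_{i+k-1})$ in position $(i,i+k)$. On the other hand,
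$$\det M=\prod_{m\ge1}\big(1-(-\varepsilon)^n\lambda^m/m^n\big).$$
Comparing coefficients of $\varepsilon^n$ gives
$$\sum_{i\bmod n}\operatorname{Li}_{1,\dots,1}(y_i,\dots,y_{i+n-1})+\text{products}=(-1)^{n-1}\operatorname{Li}_n(\lambda).$$
So, as a function, $S$ equals $\operatorname{Li}_n(\lambda)$ modulo products.

**Relation to Malkin's formula.** In terms of correlators (see [CMRR, §1.2]),
$$L_{i,i+n}=\operatorname{Cor}(x_i,\dots,x_{i+n})-\operatorname{Cor}(0,x_i,\dots,x_{i+n-1}).$$
The identity $S=\operatorname{Li}_n(\lambda)$ then becomes the second shuffle relation of type $(1,n-1)$. Its specialization at $x_{n+1}=x_n$ is [M, Corollary 2]. Formula (6) makes the same specialization, with a second value of the cyclic sum in place of $\operatorname{Li}_n(\lambda)$.
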